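# Notes on Growing a Tree without Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning tree of a graph is grown from a root by adding one uniformly random boundary edge at a time. We give a short, discrete proof of the bound on its height due to Devroye, Dujmović, Frieze, Mehrabian, Morin and Reed.

## 1 Introduction

Fix a connected graph $G$ with $n$ vertices and a root $s\in V(G)$. For a subtree $T$ of $G$, let $\partial T$ be the set of edges joining $V(T)$ to the rest of $G$. Starting from the one-vertex tree $T_1=\{s\}$, obtain $T_{k+1}$ from $T_k$ by adding a uniformly random edge of $\partial T_k$. We are interested in the height $h(T_n)$ of the resulting spanning tree.

On the complete graph this process produces the random recursive tree, whose height is asymptotic to $e\ln n$ in probability (Devroye [4], Pittel [7]). Arbitrary graphs were treated by Devroye, Dujmović, Frieze, Mehrabian, Morin and Reed [5]. Their main general theorem [5, Section 3] says that, if $G$ has diameter $D$ and maximum degree $\Delta>1$, then with probability $1-O(1/n)$,

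$$
D/2\le h(T_n)\le 2e\Delta(4\ln n+2D)\le(4e\Delta+8e\Delta\ln\Delta)D+16e\Delta. \tag{1}
$$

Their proof, the only one we know of, couples the process with first-passage percolation by putting exponential clocks on the edges. An upper-tail Chernoff bound and a union bound over vertices control the cover time. A lower-tail Chernoff bound and a union bound over paths then show that no long path is traversed within that time.

**Our results.** We prove (1) by averaging one explicit function over the edges of $\partial T$ and applying Markov's inequality once. No coupling, concentration inequality, path count or union bound is needed. The method gives the following bounds, the first three with probability at least $1-1/n$.

1. For every graph, $h(T_n)\le4\Delta(D+2\log n)$ (Theorem 2). This gives (1) with smaller constants.
2. If $G$ is $d$-degenerate, then $h(T_n)\le\sqrt{d\Delta}\,(10D+16\log n)$ (Theorem 4).
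3. If $G$ has Euler genus $g$, then $h(T_n)\le\sqrt\Delta\,(27D+48\log n)+3g\log\Delta$ (Theorem 5).
4. If $G$ has edge expansion $\Phi$, then $h(T_n)\in O(\Phi^{-1}\Delta\log n)$ with probability $1-o(1)$ (Theorem 6).
5. For $2\le d\le\Delta$ and $D\ge100\ln\Delta$, the first two bounds are tight up to a constant factor (Theorem 7).

Items 2–5 also recover results of [5], with better constants in items 2 and 3. We do not revisit that paper's results on grids and cover times, or the thickness and treewidth of its examples.

**Related ideas.** Our main tool, Lemma 1, balances a growing potential against a shrinking one. These play the roles of the path count and the cover time in [5], where the idea of racing deep branches against shortest paths already appears. Exponentiating depths is a standard device for search trees and recursive trees; see, e.g., [3, Section 12.4] and [8]. Aldous [1] sums the decrements of a monotone function over all transitions in order to bound the variance of first-passage times. What we add is that a small power of the depth potential, multiplied by a distance potential, is a supermartingale for the discrete process itself.

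Sections 2 and 3 contain the entire proof of (1). Sections 4–6 give the other upper bounds, and Section 7 gives the lower bounds.

All graphs $G$ are finite, simple and connected, with $n\ge2$. We write $\log$ for the logarithm to base 2. The depth $\operatorname{dep}(u)$ is the distance from $s$ to $u$ in the tree, and it does not change once $u$ has joined.

## 2 Preliminaries

A *potential* is a positive function $F$ on the subtrees of $G$ that contain $s$. It is *increasing* if adding an edge never lowers it, and *decreasing* if adding an edge never raises it. When we write $uw\in\partial T$, the vertex $u$ is the endpoint in $T$. The *drift* of $F$ at a non-spanning tree $T$ is

$$
\rho_T(F)=\sum_{uw\in\partial T}\left(\frac{F(T+uw)}{F(T)}-1\right).
$$

Since the next edge is uniform in $\partial T$,

$$
\mathbb E[F(T_{k+1})\mid T_k=T]=F(T)\left(1+\frac{\rho_T(F)}{|\partial T|}\right). \tag{2}
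$$

So, if the drift is never positive, then $\mathbb E F(T_n)\le F(T_1)$, whatever the sizes of the boundaries.

If $W$ is increasing, $R$ is decreasing and $0<\alpha\le1$, then

$$
\rho_T(W^\alpha R)\le\alpha\,\rho_T(W)+\rho_T(R). \tag{3}
$$

Indeed, each edge multiplies $W$ by some $1+x$ and $R$ by some $1-y$, with $x\ge0$ and $0\le y<1$, and

$$
(1+x)^\alpha(1-y)\le(1+\alpha x)(1-y)\le1+\alpha x-y.
$$

## 3 A distance potential and a generic upper bound

We first show that a potential of bounded drift cannot grow much before the tree spans $G$.

**Lemma 1.** *Let $\kappa\ge1$, and let $W$ be an increasing potential whose drift is always at most $\kappa$. Then, with probability at least $1-1/n$,*

$$
\log W(T_n)\le\log W(T_1)+2\kappa(D+2\log n).
$$

*Proof.* Scale $W$ so that $W(T_1)=1$. Let $r_v$ be the distance in $G$ from $v$ to $V(T)$, and define

$$
R(T)=1+\sum_{v\in V(G)}(2^{r_v}-1).
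$$

Then $R(T_1)\le n2^D$ and $R(T_n)=1$.

Suppose $T$ is not spanning. Adding an edge raises no term of the sum. For each $v\notin T$, the first edge of a shortest path from $T$ to $v$ lies in $\partial T$, and adding it lowers the term of $v$ by $2^{r_v-1}$. Hence

$$
\sum_{uw\in\partial T}\bigl(R(T)-R(T+uw)\bigr)\ge\frac12\sum_{v\notin T}2^{r_v}\ge\frac12R(T),
$$

that is, $\rho_T(R)\le-1/2$. By (3), the drift of $W^{1/(2\kappa)}R$ is never positive, so

$$
\mathbb E\bigl[W(T_n)^{1/(2\kappa)}\bigr]\le n2^D.
$$

By Markov's inequality, $W(T_n)^{1/(2\kappa)}\le n^22^D$ with probability at least $1-1/n$. ∎

**Theorem 2.** *Let $G$ have $n$ vertices, diameter $D$ and maximum degree $\Delta$. For every root $s$, with probability at least $1-1/n$,*

$$
D/2\le h(T_n)\le4\Delta(D+2\log n).
$$

*Proof.* Any two vertices are joined in $T_n$ by a path of length at most $2h(T_n)$, which gives the lower bound. For the upper bound, take

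$$
W(T)=\sum_{u\in T}2^{\operatorname{dep}(u)}.
$$

Adding $uw$ raises $W$ by $2\cdot2^{\operatorname{dep}(u)}$, and each $u$ lies on at most $\Delta$ edges, so the drift is at most $2\Delta$. Now apply Lemma 1, noting that $W(T_1)=1$ and $W(T_n)\ge2^{h(T_n)}$. ∎

This proves (1). Its second inequality follows because $4<4e$ and $8/\ln2<8e$. Its third is deterministic and follows from $n\le1+\Delta+\dots+\Delta^D\le2\Delta^D$.

## 4 An upper bound for degenerate graphs

A graph is *$d$-degenerate* if every nonempty subgraph has minimum degree at most $d$. To make use of this, we weight the terms of $W$ by an eigenvector.

**Lemma 3.** *Let $\lambda$ be the largest eigenvalue of the adjacency matrix of $G$. With probability at least $1-1/n$, we have $h(T_n)\le\lambda(5D+8\log n)$.*

*Proof.* By the Perron–Frobenius theorem there is a vector $f$ with $\min_u f(u)=1$ and $\sum_{w\sim u}f(w)=\lambda f(u)$ for all $u$. In particular $\lambda\ge1$, and $f(w)\le\lambda f(u)$ whenever $w\sim u$. Thus $f(s)\le\lambda^D\le2^{\lambda D}$. Take

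$$
W(T)=\sum_{u\in T}f(u)\,2^{\operatorname{dep}(u)}.
$$

Adding $uw$ raises $W$ by $2f(w)2^{\operatorname{dep}(u)}$, so the drift is at most $2\lambda$. Apply Lemma 1, noting that $\log W(T_1)\le\lambda D$ and $W(T_n)\ge2^{h(T_n)}$. ∎

**Theorem 4.** *If $G$ is $d$-degenerate then, with probability at least $1-1/n$,*

$$
h(T_n)\le\sqrt{d\Delta}\,(10D+16\log n).
$$

*Proof.* It suffices to show that $\lambda\le2\sqrt{d\Delta}$. This bound is due to Hayes [6] (see also Alon [2]), and we include the argument. Repeatedly delete a vertex of degree at most $d$, orienting its remaining edges away from it. Out-degrees are at most $d$ and in-degrees are at most $\Delta$, so every real vector $f$ satisfies

$$
\sum_{u\to w}2f(u)f(w)\le\sum_{u\to w}\Bigl(\sqrt{\Delta/d}\,f(u)^2+\sqrt{d/\Delta}\,f(w)^2\Bigr)\le2\sqrt{d\Delta}\sum_uf(u)^2. \tag{4}
$$

For the eigenvector $f$ of Lemma 3, the left side equals $\lambda\sum_uf(u)^2$. ∎

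Theorem 4 implies the bound $8e\sqrt{d\Delta}\,(2D+4\ln n)$ of [5, Section 4].

## 5 An upper bound for graphs on surfaces

As in [5], we set aside at most $6g$ exceptional vertices. We then discount the edges between them.

**Theorem 5.** *If $G$ has Euler genus $g$ then, with probability at least $1-1/n$,*

$$
h(T_n)\le\sqrt\Delta\,(27D+48\log n)+3g\log\Delta.
$$

*Proof.* By Euler's formula, a subgraph with $m\ge3$ vertices has at most $3(m-2+g)$ edges. So every subgraph with more than $6g$ vertices has a vertex of degree at most 6. Delete such vertices, orienting edges as before, until a set $X$ of at most $6g$ vertices remains.

Give each edge $uw$ inside $X$ the weight $a_{uw}=\Delta^{-1/2}$, and give all other edges weight 1. Let $\lambda$ be the largest eigenvalue of the weighted adjacency matrix, and let $f$ be its Perron vector, scaled so that $\min f=1$. The edges inside $X$ contribute at most $\sqrt\Delta\sum_uf(u)^2$ to the quadratic form, and (4) applies to the others with $d=6$. Hence

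$$
\lambda\le(1+2\sqrt6)\sqrt\Delta\le6\sqrt\Delta.
$$

For adjacent $u$ and $w$ we get $f(w)\le\lambda f(u)/a_{uw}\le6\Delta f(u)$. Therefore $\log f(s)\le D\log(6\Delta)\le3\sqrt\Delta\,D$.

Let $\pi(u)$ be the product of the weights on the tree path from $s$ to $u$. At most $6g$ edges of this path lie inside $X$, so $\pi(u)\ge\Delta^{-3g}$. Take

$$
W(T)=\sum_{u\in T}f(u)\,\pi(u)\,2^{\operatorname{dep}(u)}.
$$

Adding $uw$ raises $W$ by $2a_{uw}f(w)\pi(u)2^{\operatorname{dep}(u)}$, so the drift is at most $2\lambda\le12\sqrt\Delta$. Apply Lemma 1, noting that $W(T_1)=f(s)$ and $W(T_n)\ge\Delta^{-3g}2^{h(T_n)}$. ∎

Under the hypothesis $g\ln\Delta\le36\sqrt\Delta(D+\ln n)$ of [5, Section 5], our bound is at most $\sqrt\Delta\,(183D+226\ln n)$. This implies the bound $107\sqrt\Delta\,(2D+4\ln n)$ stated there.

## 6 An upper bound from edge expansion

When all boundaries are large, the distance potential is unnecessary. Let $e_k$ be the least number of edges leaving a set of $k$ vertices, so that $e_k=e_{n-k}$. Following [5], put

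$$
\Phi=\min_{1\le k\le n/2}\frac{e_k}{k},\qquad \Psi=\sum_{1\le k\le n/2}\frac1{e_k}\le\frac{1+\ln n}{\Phi}.
$$

Since $e_k\le k\Delta$, we have $\Delta\Psi\ge\ln(n/2)$.

**Theorem 6.** *With probability at least $1-\exp(-\Delta\Psi)$, we have $h(T_n)\le8\Delta\Psi$.*

*Proof.* Applying (2) to the potential of Theorem 2 gives

$$
\mathbb E\,2^{h(T_n)}\le\prod_{k=1}^{n-1}\left(1+\frac{2\Delta}{e_k}\right)\le\exp(4\Delta\Psi).
$$

Now use Markov's inequality and $8\ln2>5$. ∎

## 7 Lower bounds

We use the construction of [5, Sections 8 and 9], with slightly different parameters: a long layered graph is attached to a subdivided binary tree. Inequality (3) replaces the passage-time estimates used there, including the appendix based on Bernstein's inequality.

**Theorem 7.** *There is a constant $c>0$ with the following property. For all integers $2\le d\le\Delta$ and $D\ge100\ln\Delta$, some rooted $d$-degenerate graph of maximum degree at most $\Delta$ and diameter at most $D$ satisfies*

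$$
h(T_n)\ge c\sqrt{d\Delta}\,(D+\log n)
$$

*with probability $1-o(1)$ as $n\to\infty$. For $d=2$ the graph is planar.*

The case $d=\Delta$ shows that Theorem 2 is tight. The case $d=1$ has to be excluded, since then $G$ is a tree and $h(T_n)\le D$.

*Proof.* For $\Delta<10$, a path of length $D$ suffices. So assume that $\Delta\ge10$, and hence $D\ge230$.

*The graph.* Put

$$
a=\lceil d/3\rceil,\qquad b=\lceil\Delta/3\rceil,\qquad \ell=\lfloor D/4\rfloor,\qquad L=\lfloor\ell\sqrt{ab}/20\rfloor.
$$

Then $a\le b$, $b\ge4$ and $5\le L<D\Delta$. Take layers $A_0,B_1,A_1,\dots,B_L,A_L$ with $|A_j|=a$ and $|B_j|=b$, and join consecutive layers completely. Let $I$ be a balanced binary tree with $L+1$ leaves, numbered $0,\dots,L$ from left to right. Join leaf $j$ to one vertex of $A_j$ by a new path of length $\ell$, called a *leg*. Choose $s\in A_0$.

Each vertex of a $B_j$ has degree $2a\le d$, and deleting all of these leaves a forest. So the graph is $d$-degenerate. Its maximum degree is $2b+1\le\Delta$, and its diameter is at most

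$$
2\bigl(2+\ell+\lceil\log(L+1)\rceil\bigr)\le D/2+6+2\log(D\Delta)\le D.
$$

When $d=2$, each $A_j$ is a single vertex, and drawing the layers from left to right with $I$ above them gives a planar embedding. Finally, $n\le(L+1)(a+b+\ell+2)$, so $\log n\in O(D)$ and $L\in\Omega(\sqrt{d\Delta}\,(D+\log n))$.

*The race.* Freeze the process as soon as the tree meets $A_L$ or $I$. If it meets $A_L$ first, then $h(T_n)\ge2L$. Otherwise it contains an entire leg, and we show that this is unlikely.

Fix a leg, and let $U(T)=2^m$, where $m$ is the number of its edges in $T$. Before freezing, at most one edge of the leg lies in $\partial T$, so $\rho_T(U)\le1$.

To measure progress along the layers, put $q=\lceil\sqrt{b/a}\rceil$, $x=1-2/b$ and $y=1-1/(qa)$. Let $A_j$ be the last $A$-layer that $T$ meets, and let $i=\min\{q,|V(T)\cap B_{j+1}|\}$, where $B_{L+1}=\emptyset$. Define

$$
R(T)=(x^qy)^j\,x^i.
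$$

Before freezing, a step either leaves $(j,i)$ unchanged or changes it to $(j,i+1)$ or $(j+1,0)$. So no step raises $R$. Moreover:

- If $i<q$, then $i<\sqrt b\le b/2$. At least $b/2$ boundary edges lead from $A_j$ to $B_{j+1}$, and each multiplies $R$ by $x$.
- If $i=q$, then at least $qa$ boundary edges lead from $B_{j+1}$ to $A_{j+1}$, and each multiplies $R$ by $y$.

In both cases $\rho_T(R)\le-1$. Applying (2) and (3) at each step before freezing shows that $UR$ has expectation at most 1 at the frozen tree.

Since $1-t\ge4^{-t}$ on $[0,1/2]$ and $\sqrt{b/a}\le q\le2\sqrt{b/a}$, we always have

$$
R\ge(x^qy)^L\ge4^{-L(2q/b+1/(qa))}\ge4^{-5L/\sqrt{ab}}\ge2^{-\ell/2}.
$$

So if the frozen tree contains the whole leg, then $UR\ge2^{\ell/2}$. By Markov's inequality this has probability at most $2^{-\ell/2}$. Summing over the legs, the tree meets $I$ first with probability at most

$$
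(L+1)2^{-\ell/2}\le2D\,e^{D/100}\,2^{-D/8}.
$$

This tends to 0 as $n\to\infty$, because $D\in\Omega(\log n)$. ∎
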